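\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\rm(\roman*)},leftmargin=2.2em}

\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\e{\varepsilon}
\def\ba{\mathbf a}
\def\bb{\mathbf b}
\def\bc{\mathbf c}
\def\be{\mathbf e}
\def\bt{\mathbf t}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title[The irreducible $\triangle_q$-modules at roots of unity]{The classification of irreducible modules of the universal Askey--Wilson algebra at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

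\begin{abstract}
Let $\F$ be an algebraically closed field of any characteristic and let $q\in\F$ be such that $q^2$ has finite order $N\geq 3$. Huang proved that the finite-dimensional irreducible modules of the universal Askey--Wilson algebra $\triangle_q$ have dimension at most $N$. We classify all of these modules. Their central characters form a family of cubic surfaces. A smooth point of such a surface carries one irreducible module, of dimension $N$. A singular point determines an affine Dynkin diagram of type $A_1$, $A_2$, $A_3$ or $D_4$ with Kac coordinates $n_i$, and it carries one irreducible module of dimension $n_i$ for each $n_i>0$. In particular, the bound $N$ holds for the sum of the dimensions of all irreducible modules with a given central character. Every irreducible module is given by explicit bidiagonal or cyclic bidiagonal matrices, up to an automorphism of $\triangle_q$.
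\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be an algebraically closed field, with no restriction on its characteristic. The Askey--Wilson algebras were found by Zhedanov \cite{Zh} as the hidden symmetry of the Askey--Wilson polynomials. Terwilliger gathered them into a single algebra by making their parameters central.

\begin{defn}[Definitions 1.2 and 1.3, \cite{Ter}]
Fix a nonzero $q\in\F$ with $q^4\neq1$. The {\it universal Askey--Wilson algebra} $\triangle_q$ is the unital associative $\F$-algebra with generators $A,B,C$, subject to the requirement that the elements $\alpha,\beta,\gamma$ given by
\begin{gather*}
\frac{\alpha}{q+q^{-1}}=A+\frac{qBC-q^{-1}CB}{q^2-q^{-2}},\qquad
\frac{\beta}{q+q^{-1}}=B+\frac{qCA-q^{-1}AC}{q^2-q^{-2}},\\
\frac{\gamma}{q+q^{-1}}=C+\frac{qAB-q^{-1}BA}{q^2-q^{-2}}
\end{gather*}
be central.
\end{defn}

All modules in this paper are finite-dimensional. When $q$ is not a root of unity, Huang \cite{H15} showed that the irreducible $\triangle_q$-modules belong to a family $V_n(a,b,c)$, recalled in \S\ref{s:small}. At a root of unity he proved that their dimension is at most the order of $q^2$ \cite{H21}, and he later classified those that have a marginal weight, an analogue of a highest weight \cite{H23}. Over $\mathbb C$ the algebra $\triangle_q$ is closely tied to the skein algebra of the four-punctured sphere \cite{avatars}. For that algebra Takenov \cite{Tak} described the generic irreducible modules, and Frohman, Kania-Bartoszynska and L\^e \cite{FKL} showed that the smooth points of the relative character varieties are Azumaya points. Yu \cite{Yu} built a module of the generic dimension for every central character and determined the Azumaya locus. Our aim is to list the irreducible $\triangle_q$-modules for every central character, Azumaya or not, over every $\F$.

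From now on $q^2$ has finite order $N\geq3$. Put $\e=q^N\in\{\pm1\}$ and write $\br u=u+u^{-1}$. Let $T_n$ be the polynomial with $T_n(\br u)=\br{u^n}$. By \cite[Theorem 6.2]{Ter} and \cite[Theorem 3.2]{H16} the following elements are central:
\begin{gather*}
\Omega=qABC+q^2A^2+q^{-2}B^2+q^2C^2-qA\alpha-q^{-1}B\beta-qC\gamma,\\
X=\e T_N(A),\qquad Y=\e T_N(B),\qquad Z=\e T_N(C).
\end{gather*}

We describe their values by means of a root system. Let $\Lambda$ be the lattice of vectors in $\Z^4$ with even coordinate sum, and let $(\,,)$ be half the dot product. The $24$ vectors obtained from $(2,0,0,0)$ and $(1,1,1,1)$ by permutations and sign changes form a root system $\Phi$ of type $D_4$ with weight lattice $\Lambda$. Its Weyl group $W$ acts on $\T={\rm Hom}(\Lambda,\F^\times)$. Each $t\in\T$ has the form $\lambda\mapsto t^\lambda=a^{\lambda_1}b^{\lambda_2}c^{\lambda_3}e^{\lambda_4}$ for a quadruple $(a,b,c,e)$ of nonzero scalars, unique up to an overall sign. We write $t=(a,b,c,e)$ and set
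\begin{gather*}
\alpha_t=\br b\br c+\br a\br e,\qquad
\beta_t=\br c\br a+\br b\br e,\qquad
\gamma_t=\br a\br b+\br c\br e,\\
\omega_t=\br a^2+\br b^2+\br c^2+\br e^2+\br a\br b\br c\br e-4,\qquad
\Omega_t=(q-q^{-1})^2-\omega_t .
\end{gather*}
A module has {\it parameter} $t$ if $\alpha,\beta,\gamma,\Omega$ act on it as $\alpha_t,\beta_t,\gamma_t,\Omega_t$. It {\it lies over} $(t,p)$, where $p=(x,y,z)\in\F^3$, if in addition $X,Y,Z$ act as $x,y,z$. Every irreducible module lies over some $(t,p)$, with $t$ unique up to $W$ (Lemma \ref{lem:inv}). Boldface letters denote $N$th powers, so that $\bt=t^N=(\ba,\bb,\bc,\be)$. Let $S_t\subseteq\F^3$ be the cubic surface defined by
$$
f_t=xyz+x^2+y^2+z^2-\alpha_\bt x-\beta_\bt y-\gamma_\bt z+\omega_\bt .
$$
Its singular points $p_\Psi$ correspond bijectively to the irreducible components $\Psi$ of the root system $\Phi_t=\{\rho\in\Phi\mid \bt^\rho=1\}$ (Lemma \ref{lem:sing}). Each $\Psi$ is of type $A_1,A_2,A_3$ or $D_4$.

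\begin{defn}\label{defn:Kac}
Let $\rho_1,\dots,\rho_r$ be a base of $\Psi$ and let $-\rho_0$ be the highest root. Define $\delta_0=1,\delta_1,\dots,\delta_r$ by $\sum_{i=0}^r\delta_i\rho_i=0$. Nonnegative integers $n_0,\dots,n_r$ are {\it Kac coordinates} of $t$ on $\Psi$, relative to this base, if
$$
t^{\rho_i}=q^{2n_i}\quad(0\leq i\leq r),\qquad \sum_{i=0}^r\delta_in_i=N.
$$
\end{defn}

Kac coordinates exist for a suitable base (Lemma \ref{lem:Kac}). Every $\delta_i$ equals $1$, except that $\delta_i=2$ at the branch node in type $D_4$. Our main result is as follows.

\begin{thm}\label{thm:main}
Let $t\in\T$ and $p\in\F^3$. An irreducible $\triangle_q$-module over $(t,p)$ exists if and only if $p\in S_t$. Up to isomorphism these modules are as follows.
\begin{enumerate}
\item If $p$ is a smooth point of $S_t$, there is exactly one, and it has dimension $N$.
\item If $p=p_\Psi$ and $n_0,\dots,n_r$ are Kac coordinates of $t$ on $\Psi$, there is exactly one module $L_i$ for each $i$ with $n_i>0$, and
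$$
\dim L_i=n_i .
$$
If $n_i<N$ then $L_i=V_{n_i-1}(a,b,c)$, where $(a,b,c,q^{n_i})=wt$ for any $w\in W$ with $w\rho_i=(0,0,0,2)$.
\end{enumerate}
\end{thm}

The bound of \cite{H21} therefore holds for a whole central character at once.

\begin{cor}\label{cor:sum}
For $p\in S_t$ there are at most five irreducible modules over $(t,p)$ up to isomorphism, and the sum of their dimensions is at most $N$. The sum equals $N$ unless $p=p_\Psi$ with $\Psi$ of type $D_4$, in which case it is $N$ minus the Kac coordinate of the branch node.
\end{cor}

Since $t$ can be prescribed freely on a base of $\Phi$, all Kac coordinates of type $D_4$ occur. So the number five is attained whenever $N\geq6$.

It remains to exhibit the modules of dimension $N$. Given a quadruple $t=(a,b,c,e)$ and $k\in\F^\times$, define for $i\in\Z/N\Z$
\begin{equation}\label{e:theta}
\begin{gathered}
k_i=kq^{2i},\qquad \theta_i=\br{ak_i},\qquad \theta^*_i=\br{bk_i},\\
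\varphi_i=\bigl(\br{q^{-1}k_i}-\br e\bigr)\bigl(\br{q^{-1}abk_i}-\br c\bigr).
\end{gathered}
\end{equation}
For any scalars $s_i,s_i^*$ with $s_is_i^*=\varphi_i$ there is a module with parameter $t$ and basis $\{v_i\}_{i\in\Z/N\Z}$ such that
\begin{equation}\label{e:cyclic}
Av_i=\theta_iv_i+s_{i+1}v_{i+1},\qquad Bv_i=\theta_i^*v_i+s_i^*v_{i-1}
\end{equation}
(Proposition \ref{prop:exist}). We call it a {\it cyclic bidiagonal module}. By \cite[Theorems 3.1 and 6.4]{Ter}, $\triangle_q$ has automorphisms $\pi,\iota$ that fix $\Omega$ and send $(A,B,C,\alpha,\beta,\gamma)$ to
$$
(B,C,A,\beta,\gamma,\alpha),\qquad (B,A,C',\beta,\alpha,\gamma)
$$
respectively, where $C'=C+(AB-BA)/(q-q^{-1})$. A {\it twist} of a module $V$ is its pullback $V^g$ along an element $g$ of the group generated by $\pi$ and $\iota$.

\begin{thm}\label{thm:model}
For every $t\in\T$ and $p\in S_t$, some twist of a cyclic bidiagonal module lies over $(t,p)$. Any such twist is irreducible if $p$ is smooth. If $p=p_\Psi$, it has each $L_i$ as a composition factor with multiplicity $\delta_i$.
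\end{thm}

The point $p$ of a cyclic bidiagonal module is computed in Lemma \ref{lem:point}.

Several ingredients have earlier sources. The center of $\triangle_q$ was presented in \cite{H16}. For $\F=\mathbb C$, the existence statement and part (i) of Theorem \ref{thm:main}, and the description of the points that carry an irreducible module of dimension $N$, have skein-theoretic counterparts in \cite{FKL,Yu}. The list of the irreducible modules of dimension less than $N$ (Proposition \ref{prop:small}) belongs to the theory of marginal weights of \cite{H15,H21,H23}, and we include a proof only for completeness. The role of $D_4$ is known from \cite{Ob,OS,avatars}. Irreducible modules indexed by an affine Dynkin diagram are familiar from the subregular representations of modular Lie algebras \cite{Jan,GR}. To our knowledge, Theorem \ref{thm:main}(ii), Corollary \ref{cor:sum} and Theorem \ref{thm:model} are new even over $\mathbb C$, and the modules without marginal weights had not been classified in positive characteristic.

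The paper is arranged as follows. In \S\ref{s:pre} we recall known results and show that a few traces determine an irreducible module. In \S\ref{s:pencil} we use a linear pencil of operators to find a substitute for a highest weight vector. In \S\ref{s:cyclic} we deduce that every irreducible module is a quotient of a twist of a cyclic bidiagonal module. In \S\ref{s:small} we treat dimensions less than $N$. In \S\ref{s:cubic} we study the surface $S_t$, and in \S\ref{s:Kac} the Kac coordinates. In \S\ref{s:proof} we prove Theorems \ref{thm:main} and \ref{thm:model}.

\section{Preliminaries}\label{s:pre}

The definitions of $\gamma$, $C'$ and $\Omega$ give
\begin{gather}
AB=\gamma-qC-q^{-1}C',\qquad BA=\gamma-q^{-1}C-qC',\label{e:AB}\\
C'C=q^2A^2+q^{-2}B^2-q\alpha A-q^{-1}\beta B-\Omega.\label{e:CC}
\end{gather}
Eliminating $C$ from the definition of $\beta$ gives
\begin{equation}\label{e:AW}
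A^2B-\br{q^2}ABA+BA^2+(q^2-q^{-2})^2B=(q-q^{-1})^2(\br q\beta-\gamma A).
\end{equation}
The companion relation for $\alpha$ is obtained by exchanging $A$ with $B$ and $\beta$ with $\alpha$. Conversely, two operators $A,B$ that satisfy both relations with scalars in place of $\alpha,\beta,\gamma$ define a $\triangle_q$-module. We will often use the factorization
\begin{equation}\label{e:prod}
\prod_{i=0}^{N-1}(\xi-\br{uq^{2i}})=T_N(\xi)-\br{u^N}.
\end{equation}

Let $\Lambda_1,\Lambda_2,\Lambda_3$ be the $W$-orbits of $(1,0,0,1)$, $(0,1,0,1)$, $(0,0,1,1)$. For example, $\Lambda_1$ consists of the vectors $(\pm1,0,0,\pm1)$ and $(0,\pm1,\pm1,0)$. Put $\rho^\circ=(0,0,0,2)$. The group $W$ is transitive on $\Phi$, and the stabilizer of $\rho^\circ$ is generated by the sign changes of the first three coordinates.

\begin{lem}\label{lem:inv}
\begin{enumerate}
\item The map $t\mapsto(\alpha_t,\beta_t,\gamma_t,\omega_t)$ induces a bijection $\T/W\to\F^4$.
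\item The stabilizer $W_t$ of $t\in\T$ is generated by the reflections in the roots $\rho$ with $t^\rho=1$.
\end{enumerate}
\end{lem}
\begin{proof}
(i): The scalars $\alpha_t,\beta_t,\gamma_t,\omega_t-4$ are the sums of $t^\lambda$ over $\Lambda_1,\Lambda_2,\Lambda_3,\Phi$. These are the orbits of the fundamental weights, and their orbit sums freely generate $\F[\Lambda]^W$ \cite[VI, \S3.4]{Bou}.

(ii): This is Steinberg's connectedness theorem \cite[\S8]{St} for the maximal torus $\T$ of the simply connected group of type $D_4$.
\end{proof}

If $V$ has parameter $(a,b,c,e)$, then $V^\pi$ has parameter $(b,c,a,e)$ and $V^\iota$ has parameter $(b,a,c,e)$.

\begin{lem}[\cite{H21}]\label{lem:Huang}
Let $V$ be an irreducible module of dimension $m$. Then $m\leq N$, and the following hold.
\begin{enumerate}
\item If $m=N$, each of $A,B,C$ has a characteristic polynomial of the form $T_N(\xi)-{\rm const}$.
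\item If $m<N$, there are $u\in\F^\times$ and $v\in V$ such that $v,Av,\dots,A^{m-1}v$ is a basis in which $B$ is upper triangular with diagonal $\br u,\br{uq^2},\dots,\br{uq^{2m-2}}$.
\end{enumerate}
\end{lem}
\begin{proof}
The numbers below refer to \cite{H21}, where two cases are distinguished. In the case of Theorem 6.3, its proof and Lemma 6.2 provide a basis as in (ii), also when $m=N$. In the other case $m=N$ by Theorem 6.10. Proposition 4.2 and Lemmas 6.4, 6.5, 6.8 and 6.9 then show that the generalized eigenspaces of $B$ have as dimensions the multiplicities of the roots of a polynomial \eqref{e:prod}. This proves (ii), and (i) for $B$. For $A$ and $C$, twist by powers of $\pi$.
\end{proof}

\begin{lem}\label{lem:closed}
For fixed $t$, the set of $p\in\F^3$ such that an irreducible module lies over $(t,p)$ is Zariski closed.
\end{lem}
\begin{proof}
Specialize $\alpha,\beta,\gamma,\Omega$ according to $t$. The resulting algebra is spanned over $\F[X,Y,Z]$ by the $A^iB^jC^l$ with $0\leq i,j,l<N$. By Nakayama's lemma, the set in question is the support of this finitely generated module.
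\end{proof}

\begin{lem}\label{lem:trace}
Let $V$ and $V'$ lie over the same $(t,p)$. Suppose that each of $A^j,B^j,C^j$ with $0\leq j<N$ has the same trace on $V$ as on $V'$. Then the multiplicities of any irreducible module in $V$ and in $V'$ are equal as elements of $\F$.
\end{lem}
\begin{proof}
Specialize $\alpha,\beta,\gamma,\Omega,X,Y,Z$ according to $(t,p)$, and let $F_n$ be the span of the words in $A,B,C$ of length at most $n$, with $F_{-1}=0$. Then $BA-q^2AB$, $CB-q^2BC$, $AC-q^2CA$ lie in $F_1$, while $ABC\in F_2$ and $A^N,B^N,C^N\in F_{N-1}$. Hence $F_n$ is spanned modulo $F_{n-1}$ by powers $A^j,B^j,C^j$ with $j<N$ and by words $A^iB^j$, $B^iC^j$, $C^iA^j$ with $i+j=n$ and $0<i,j<N$.

Let $D=\tr_V-\tr_{V'}$ and assume that $D$ vanishes on $F_{n-1}$. For $i,j$ as above,
$$
D(A^iB^j)=D(A^{i-1}B^jA)=q^{2j}D(A^iB^j).
$$
Since $q^{2j}\ne1$ we get $D(A^iB^j)=0$, and likewise for $B^iC^j$ and $C^iA^j$. By induction $D=0$. The lemma follows because the trace functions of nonisomorphic irreducible modules are linearly independent.
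\end{proof}

Call a module {\it regular} if it has a parameter and each of $A,B,C$ has a characteristic polynomial of the form $T_N(\xi)-{\rm const}$. Such a module has dimension $N$. By the Cayley--Hamilton theorem it lies over some $(t,p)$, and $p$ determines the three polynomials.

\begin{prop}\label{prop:unique}
If an irreducible module $V$ of dimension $N$ lies over $(t,p)$, then $V$ is regular, and every regular module over $(t,p)$ is isomorphic to $V$.
\end{prop}
\begin{proof}
The first claim is Lemma \ref{lem:Huang}(i). By Lemma \ref{lem:trace}, $V$ is a composition factor of every regular module over $(t,p)$. Now compare dimensions.
\end{proof}

\section{The operators associated with a parameter}\label{s:pencil}

Fix a quadruple $t=(a,b,c,e)$ and put $\mu=a/b$. Define
\begin{align*}
P&=qbA+q^{-1}aB-\br c-ab\br e,&
Q&=q^{-1}bA+qaB-\br c-ab\br e .
\end{align*}
Let $\tilde P,\tilde Q$ be obtained from $P,Q$ by replacing $a,b$ with $a^{-1},b^{-1}$.

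\begin{lem}\label{lem:ident}
On any module on which $\alpha,\beta,\gamma$ act as $\alpha_t,\beta_t,\gamma_t$ we have
\begin{align}
(C'-\br{q\mu})\tilde Q&=\tilde P(C'-\br{q^{-1}\mu}),\label{e:I}\\
(C'-\br{q\mu})(C-\br{q^{-1}\mu})&=\tilde PP+\Omega_t-\Omega.\label{e:II}
\end{align}
\end{lem}
\begin{proof}
Applying $\iota$ to the definitions of $\alpha$ and $\beta$ gives
\begin{align*}
C'A&=q^2AC'+q(q^2-q^{-2})B-q(q-q^{-1})\beta,\\
C'B&=q^{-2}BC'-q^{-1}(q^2-q^{-2})A+q^{-1}(q-q^{-1})\alpha .
\end{align*}
Hence
$$
C'\tilde Q-\tilde PC'=(q^2-q^{-2})(b^{-1}B-a^{-1}A)+(q-q^{-1})(a^{-1}\alpha_t-b^{-1}\beta_t).
$$
The right side equals $\br{q\mu}\tilde Q-\br{q^{-1}\mu}\tilde P$, because
$$
a^{-1}\alpha_t-b^{-1}\beta_t=-(\mu-\mu^{-1})\bigl(\br c+(ab)^{-1}\br e\bigr).
$$
This proves \eqref{e:I}. Next, multiplying out gives
\begin{equation}\label{e:PP}
\begin{split}
\tilde PP={}&q^2A^2+q^{-2}B^2+\mu AB+\mu^{-1}BA\\
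&-q\alpha_tA-q^{-1}\beta_tB+\omega_t+\br\mu^2-\br\mu\gamma_t .
\end{split}
\end{equation}
By \eqref{e:AB} we have $\mu AB+\mu^{-1}BA=\br\mu\gamma_t-\br{q\mu}C-\br{q^{-1}\mu}C'$. Together with \eqref{e:CC} this gives \eqref{e:II}.
\end{proof}

With the notation \eqref{e:theta}, call $v$ a {\it $k$-vector} for the quadruple $t$ if
\begin{equation}\label{e:kvec}
(A-\theta_{-1})(B-\theta_0^*)v=\varphi_0v,\qquad (B-\theta_1^*)(A-\theta_0)v=\varphi_1v .
\end{equation}

\begin{lem}\label{lem:pencil}
Suppose that $\gamma$ acts as $\gamma_t$, and put
$$
E=C-\br{q^{-1}\mu}+k^{-1}\tilde Q,\qquad E'=C'-\br{q^{-1}\mu}+kP.
$$
Then
\begin{align*}
(A-\theta_{-1})(B-\theta_0^*)-\varphi_0&=-qE-q^{-1}E',\\
(B-\theta_1^*)(A-\theta_0)-\varphi_1&=-q^{-1}E-qE'.
\end{align*}
In particular, $v$ is a $k$-vector if and only if $Ev=E'v=0$.
\end{lem}
\begin{proof}
With $h=q^{-1}k_i$ we have
\begin{equation}\label{e:phi}
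\varphi_i=\br{abh^2}-\br c\br h-\br e\br{abh}+\gamma_t-\br\mu .
\end{equation}
So the two left sides are
\begin{gather*}
AB-\gamma_t+\br q\br{q^{-1}\mu}-q^{-1}kP-qk^{-1}\tilde Q,\\
BA-\gamma_t+\br q\br{q^{-1}\mu}-qkP-q^{-1}k^{-1}\tilde Q .
\end{gather*}
Now use \eqref{e:AB}. The last claim holds because $q^4\neq1$.
\end{proof}

\begin{lem}\label{lem:edge}
Let $V$ have parameter $t$, and let $v\in V$ satisfy
\begin{equation}\label{e:edge}
Cv=\br{q^{-1}\mu}v,\qquad Pv=0 .
\end{equation}
Then $V^\pi$ has parameter $(c,b,e,a)$, and $v$ is a $(q/a)$-vector of $V^\pi$ for this quadruple.
\end{lem}
\begin{proof}
The first claim is clear from the formulas for $\alpha_t,\beta_t,\gamma_t,\omega_t$. On $V^\pi$ the generators $A,B,C$ act as $B,C,A$ do on $V$. For the new quadruple and $k=q/a$ we have $\theta_0^*=\br{q^{-1}\mu}$ and $\varphi_0=0$. So the first equation in \eqref{e:kvec} holds. The new operator $E$ sends $v$ to
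$$
\Bigl(A-\Bigl\langle\frac c{qb}\Bigr\rangle+\frac aq\Bigl(\frac{B}{qb}+\frac qc\br{q^{-1}\mu}-\br e-\frac{\br a}{bc}\Bigr)\Bigr)v=\frac{Pv}{qb}=0 .
$$
By Lemma \ref{lem:pencil} the new operator $E'$ also annihilates $v$.
\end{proof}

\begin{prop}\label{prop:kvec}
Let $V\neq0$ have parameter $t$. There is a $g\in\{1,\pi,\iota\pi\}$ such that $V^g$ contains a nonzero $k$-vector, for some $k$ and some quadruple that is a parameter of $V^g$. If neither $\br{q\mu}$ nor $\br{q^{-1}\mu}$ is an eigenvalue of $C'$ on $V$, we may take $g\in\{1,\pi\}$.
\end{prop}
\begin{proof}
First suppose that neither scalar is an eigenvalue of $C'$. Taking an eigenvector of $(C'-\br{q^{-1}\mu})^{-1}P$, we find $v\neq0$ and $\kappa\in\F$ with
$$
\bigl(P+\kappa(C'-\br{q^{-1}\mu})\bigr)v=0 .
$$
Apply $\tilde P$ and use Lemma \ref{lem:ident} to get
$$
(C'-\br{q\mu})(C-\br{q^{-1}\mu}+\kappa\tilde Q)v=0 .
$$
The first factor is invertible and can be removed. If $\kappa\neq0$, then $v$ is a $\kappa^{-1}$-vector by Lemma \ref{lem:pencil}. If $\kappa=0$, then \eqref{e:edge} holds and Lemma \ref{lem:edge} applies.

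Now suppose that one of the two scalars is an eigenvalue. After inverting $a$ and $b$ if necessary, we have $C'v=\br{q^{-1}\mu}v$ with $v\ne0$. If $\tilde Qv=0$, then $v$ satisfies \eqref{e:edge} in $V^\iota$ for the quadruple $(b^{-1},a^{-1},c,e)$. Otherwise put $v'=\tilde Qv$. By \eqref{e:I} we have $C'v'=\br{q\mu}v'$. The identity \eqref{e:II} for $V^\iota$ and $(b^{-1},a^{-1},c,e)$ reads
$$
(C-\br{q\mu})(C'-\br{q^{-1}\mu})=Q\tilde Q ,
$$
so $Qv'=0$. Thus $v'$ satisfies \eqref{e:edge} in $V^\iota$ for the quadruple $(b,a,c,e)$. In both cases Lemma \ref{lem:edge} applies to $V^\iota$, and $(V^\iota)^\pi=V^{\iota\pi}$.
\end{proof}

\section{The cyclic bidiagonal modules}\label{s:cyclic}

We keep the notation \eqref{e:theta}. Let $A,B$ be any two operators on a vector space, and let $D$ be the left side of \eqref{e:AW}. Since $\theta_{-1}+\theta_1=\br{q^2}\theta_0$ and $\theta_{-1}\theta_1=\theta_0^2+(q^2-q^{-2})^2$, we have
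$$
D=(A-\theta_1)(A-\theta_{-1})B+(BA+\theta_0B-\br{q^2}AB)(A-\theta_0).
$$
Suppose that $v$ satisfies \eqref{e:kvec} with arbitrary scalars $\varphi_0',\varphi_1'$ in place of $\varphi_0,\varphi_1$, and put $v^+=(A-\theta_0)v$. Substituting in the last formula gives
\begin{equation}\label{e:D}
\begin{split}
Dv={}&(B-\theta_2^*)(A-\theta_1)v^+\\
&+\bigl(\varphi_0'-\br{q^2}\varphi_1'+\theta_0^*(\theta_0-\theta_{-1})+\theta_1^*(\theta_1-\theta_2)\bigr)v^+\\
&+\bigl(\varphi_0'(\theta_0-\theta_1)+\varphi_1'(\theta_0-\theta_{-1})+\theta_0^*(\theta_0-\theta_{-1})(\theta_0-\theta_1)\bigr)v .
\end{split}
\end{equation}
On the other hand, expanding in powers of $k$ by means of \eqref{e:phi} shows that
\begin{equation}\label{e:S1}
\varphi_0-\br{q^2}\varphi_1+\varphi_2+\theta_0^*(\theta_0-\theta_{-1})+\theta_1^*(\theta_1-\theta_2)=-(q-q^{-1})^2\gamma_t
\end{equation}
and
\begin{multline}\label{e:S2}
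\varphi_0(\theta_0-\theta_1)+\varphi_1(\theta_0-\theta_{-1})+\theta_0^*(\theta_0-\theta_{-1})(\theta_0-\theta_1)\\
=(q-q^{-1})^2(\br q\beta_t-\gamma_t\theta_0).
\end{multline}
Hence every $k$-vector $v$ satisfies
\begin{equation}\label{e:key}
\bigl(D-(q-q^{-1})^2(\br q\beta_t-\gamma_tA)\bigr)v=\bigl((B-\theta_2^*)(A-\theta_1)-\varphi_2\bigr)v^+ .
\end{equation}

We also have a symmetry. Exchange $A$ with $B$, and replace $(a,b,c,e)$ and $k$ with $(b^{-1},a^{-1},c,e)$ and $k^{-1}$. This turns $\theta_i,\theta_i^*,\varphi_i$ into $\theta^*_{-i},\theta_{-i},\varphi_{1-i}$. It exchanges the two equations \eqref{e:kvec}, and it exchanges $\alpha_t$ with $\beta_t$.

\begin{prop}\label{prop:exist}
If $s_is_i^*=\varphi_i$ for all $i\in\Z/N\Z$, then \eqref{e:cyclic} defines a module with parameter $t$.
\end{prop}
\begin{proof}
Each $v_i$ is a $k_i$-vector. So the right side of \eqref{e:key} vanishes for $v=v_i$ and $k=k_i$, and \eqref{e:AW} holds with $\beta_t,\gamma_t$. The companion relation follows by symmetry. We thus have a module on which $\alpha,\beta,\gamma$ act as $\alpha_t,\beta_t,\gamma_t$. Lemma \ref{lem:pencil} and \eqref{e:I} give
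$$
(C'-\br{q\mu})(C-\br{q^{-1}\mu})v_i=-k_i^{-1}\tilde P(C'-\br{q^{-1}\mu})v_i=\tilde PPv_i .
$$
By \eqref{e:II}, $\Omega$ acts as $\Omega_t$.
\end{proof}

\begin{lem}\label{lem:shift}
In a module with parameter $t$, let $v$ be a $k_i$-vector. Then $(A-\theta_i)v$ is a $k_{i+1}$-vector and $(B-\theta_i^*)v$ is a $k_{i-1}$-vector.
\end{lem}
\begin{proof}
By symmetry it suffices to treat $v^+$ with $i=0$. Applying $A-\theta_0$ to the second equation in \eqref{e:kvec} gives the first equation for $v^+$. The second equation for $v^+$ follows from \eqref{e:key} and \eqref{e:AW}.
\end{proof}

\begin{thm}\label{thm:quot}
For every irreducible module $V$ there is a $g\in\{1,\pi,\iota\pi\}$ such that $V^g$ is a quotient of a cyclic bidiagonal module. Under the extra hypothesis of Proposition \ref{prop:kvec} we may take $g\in\{1,\pi\}$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:kvec} we may assume that $V$ contains a $k$-vector $v\neq0$. By \eqref{e:prod} the products $\prod_i(A-\theta_i)$ and $\prod_i(B-\theta_i^*)$ are central, so they act as scalars $\sigma$ and $\tau$. It suffices to find vectors $v_i\in V$, not all zero, that satisfy \eqref{e:cyclic} with $s_is_i^*=\varphi_i$. We use Lemma \ref{lem:shift} throughout.

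Suppose that $\tau\neq0$. Put $v_0=v$ and $v_{i-1}=(B-\theta_i^*)v_i$ for $i=0,-1,\dots,2-N$. Then $(B-\theta_1^*)v_1=\tau v_0$. So the equations for $B$ hold with $s_1^*=\tau$ and all other $s_i^*=1$. By \eqref{e:kvec} the equations for $A$ hold with $s_i=\varphi_i/s_i^*$.

Suppose that $\tau=0$. The recursion above then reaches zero. Replacing $v$ with its last nonzero term and changing $k$ accordingly, we may assume that $Bv=\theta_0^*v$. Then $\varphi_0=0$ by \eqref{e:kvec}. Put $v_0=v$ and $v_{i+1}=(A-\theta_i)v_i$ for $0\leq i\leq N-2$. Now \eqref{e:cyclic} holds with $s_0=\sigma$, $s_0^*=0$, and $s_i=1$, $s_i^*=\varphi_i$ for $i\neq0$.
\end{proof}

\section{The irreducible modules of dimension less than $N$}\label{s:small}

Let $1\leq m<N$ and $n=m-1$. In \eqref{e:theta} take $e=q^m$ and $k=q^{-n}$, so that $\varphi_0=\varphi_m=0$. Take $s_0=s_0^*=0$, and $s_i=1$, $s_i^*=\varphi_i$ for $i\ne0$. In the resulting cyclic bidiagonal module, $v_m,\dots,v_{N-1}$ span a submodule. The quotient is the module $V_n(a,b,c)$ of \cite[\S4.1]{H15}. It has dimension $m$ and parameter $(a,b,c,q^m)$.

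\begin{lem}[Lemma 4.3 and Theorem 4.4, \cite{H15}]\label{lem:Vn}
On $V_n(a,b,c)$ the characteristic polynomials of $A,B,C$ are $\prod_{i=0}^n(\xi-\br{uq^{2i-n}})$ with $u=a,b,c$ respectively. The module is irreducible if and only if
$$
abc,\ a^{-1}bc,\ ab^{-1}c,\ abc^{-1}\notin\{q^{2i-m}\mid 0<i<m\}.
$$
\end{lem}

Here $\be=\pm1$. By \eqref{e:prod}, $V_n(a,b,c)$ lies over the point
\begin{equation}\label{e:pV}
p=(\br{\ba\be},\br{\bb\be},\br{\bc\be}).
\end{equation}

\begin{prop}\label{prop:small}
Every irreducible module of dimension $m=n+1<N$ is isomorphic to some $V_n(a,b,c)$. Two irreducible modules $V_n(a,b,c)$ and $V_n(a',b',c')$ are isomorphic if and only if $\br a=\br{a'}$, $\br b=\br{b'}$ and $\br c=\br{c'}$.
\end{prop}
\begin{proof}
Let $V$ be irreducible of dimension $m$. If $m=1$, choose $a,b,c$ so that $A,B,C$ act as $\br a,\br b,\br c$. Let $m\geq2$. Apply Lemma \ref{lem:Huang}(ii) to $V$ and to $V^\iota$. We obtain $a,b\in\F^\times$ and $v,v'\in V$ with the following properties, where $\theta_i=\br{aq^{2i-n}}$ and $\theta_i^*=\br{bq^{2i-n}}$. In the basis $\{A^jv\}_{j=0}^n$, $B$ is upper triangular with diagonal $\theta_0^*,\dots,\theta_n^*$. In the basis $\{B^jv'\}_{j=0}^n$, $A$ is upper triangular with diagonal $\theta_n,\dots,\theta_0$.

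Put $v_i=\prod_{j<i}(A-\theta_j)v$. Then $v_m=0$, and $(B-\theta_i^*)v_i$ lies in the span of $v_0,\dots,v_{i-1}$. Since $V$ is a cyclic $\F[A]$-module, an $A$-invariant subspace is determined by the characteristic polynomial of $A$ on it. So $v',\dots,B^jv'$ span the same subspace as $v_{n-j},\dots,v_n$. Hence $Bv_i$ lies in the span of $v_{i-1},\dots,v_n$ for $i\geq 1$. It follows that
$$
Bv_i=\theta_i^*v_i+\varphi_i'v_{i-1}
$$
for some scalars $\varphi_i'$, where we set $\varphi'_0=\varphi'_m=0$.

Since $\br{q^{2-m}}\neq\br{q^m}$, we can choose $c$ so that $\varphi_1=\varphi_1'$ for $t=(a,b,c,q^m)$ and $k=q^{-n}$. Let $\gamma$ act on $V$ as $\gamma'$, and put $\psi_i=\varphi_i'-\varphi_i$. For $0\leq i\leq m-2$, apply \eqref{e:AW} to $v_i$ and take the coefficient of $v_{i+1}$. By \eqref{e:D} and \eqref{e:S1},
$$
\psi_i-\br{q^2}\psi_{i+1}+\psi_{i+2}=(q-q^{-1})^2(\gamma_t-\gamma').
$$
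As $\psi_0=\psi_1=0$, this gives
$$
\br q\psi_i=(\gamma_t-\gamma')(q^i-q^{-i})(q^{i-1}-q^{1-i})\qquad(0\leq i\leq m).
$$
But $\psi_m=0$ and $2\leq m<N$, so $\gamma'=\gamma_t$ and all $\psi_i$ vanish. Thus $A,B,\gamma$ act on $V$ as they do on $V_n(a,b,c)$, and these elements generate $\triangle_q$.

The traces of $A,B,C$ on $V_n(a,b,c)$ are $\br a,\br b,\br c$ times the nonzero scalar $(q^m-q^{-m})/(q-q^{-1})$. This gives one direction of the last claim. The other follows from Lemmas \ref{lem:trace} and \ref{lem:Vn}.
\end{proof}

By Lemma \ref{lem:inv}(i) it follows that, up to isomorphism, only finitely many irreducible modules of dimension less than $N$ have a given parameter.

\section{The cubic surface}\label{s:cubic}

Fix a quadruple $t$. The cyclic bidiagonal modules $M$ for this quadruple are indexed by the variety $\mathcal P\subseteq\F^\times\times\F^{2N}$ of all $(k,s_i,s_i^*)$ with $s_is_i^*=\varphi_i$. Each component of $\mathcal P$ has dimension at least $N+1$, while the fibers over $k$ have dimension $N$. So each component meets the open set on which no $\varphi_i$ vanishes. That set is irreducible, hence so is $\mathcal P$. Put
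$$
H=\e k^N,\qquad \sigma=\e\prod_is_i,\qquad \tau=\e\prod_is_i^* .
$$
The characteristic polynomial of $A$ on $M$ is $\prod_i(\xi-\theta_i)-\e\sigma$, and similarly for $B$. So by \eqref{e:prod}, $X$ and $Y$ act as
\begin{equation}\label{e:xy}
x=\br{\ba H}+\sigma,\qquad y=\br{\bb H}+\tau .
\end{equation}
Neither is constant on $\mathcal P$. Also by \eqref{e:prod},
\begin{equation}\label{e:st}
\sigma\tau=\prod_i\varphi_i=(\br H-\br\be)(\br{\ba\bb H}-\br\bc).
\end{equation}

\begin{lem}\label{lem:regular}
Every twist of a cyclic bidiagonal module is regular.
\end{lem}
\begin{proof}
Fix $g$. By the remark ending \S\ref{s:small}, if $x$ avoids a certain finite set then $M$ has no composition factor of dimension less than $N$. In that case $M^g$ is irreducible of dimension $N$, hence regular. This happens on a dense subset of $\mathcal P$, and regularity of $M^g$ is a closed condition.
\end{proof}

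Define
\begin{gather*}
z_0=\br{\ba/\bb},\qquad z'=\gamma_\bt-xy-z,\\
\ell=\bb x+\ba y-\br\bc-\ba\bb\br\be,\qquad
\tilde\ell=\bb^{-1}x+\ba^{-1}y-\br\bc-(\ba\bb)^{-1}\br\be .
\end{gather*}

\begin{lem}\label{lem:point}
The module $M$ lies over $(t,(x,y,z))$, where $x,y$ are given by \eqref{e:xy} and $z=z_0-H^{-1}\tilde\ell$.
\end{lem}
\begin{proof}
Put $\xi=\br{q/(ab)}$ and $h_i=q^{-1}k_i$, and let
$$
u_i=\frac q{ab}\Bigl(1-\frac e{h_i}\Bigr)\Bigl(1-\frac1{eh_i}\Bigr),\qquad
u_i^*=\frac{ab}q\Bigl(1-\frac c{abh_i}\Bigr)\Bigl(1-\frac1{abch_i}\Bigr).
$$
By Lemma \ref{lem:pencil} we have $Cv_i=(\br{q^{-1}\mu}-k_i^{-1}\tilde Q)v_i$, that is,
$$
(\xi-C)v_i=\frac{s_{i+1}}{qbk_i}v_{i+1}+(u_{i+1}+u_i^*)v_i+\frac{qs_i^*}{ak_i}v_{i-1}.
$$
The $(i,i-1)$ and $(i-1,i)$ entries of this matrix have product $u_iu_i^*$. If no $u_i$ vanishes, the matrix is therefore a lower cyclic bidiagonal matrix with diagonal entries $1$ times an upper cyclic bidiagonal matrix with diagonal entries $u_{i+1}$. Hence
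$$
\det(\xi-C)=\prod_iu_i+\prod_iu_i^*+(-1)^{N-1}\Bigl(\prod_i\frac{s_{i+1}}{qbk_i}+\prod_i\frac{qs_i^*}{ak_i}\Bigr),
$$
and by density this holds on all of $\mathcal P$. By Lemma \ref{lem:regular} the left side is $\e(\br{\ba\bb}-z)$. On the right use $\prod_i(1-uq^{2i})=1-u^N$ and $\prod_ik_i=(-1)^{N-1}k^N$. The result is
$$
z=\frac1H\Bigl(\br\bc+\frac{\br\be}{\ba\bb}-\frac2{\ba\bb H}-\frac\sigma\bb-\frac\tau\ba\Bigr).
$$
By \eqref{e:xy} this equals $z_0-H^{-1}\tilde\ell$.
\end{proof}

\begin{prop}\label{prop:support}
An irreducible module lies over $(t,p)$ if and only if $p\in S_t$.
\end{prop}
\begin{proof}
The computations of \eqref{e:PP} and Lemma \ref{lem:pencil}, made with commuting variables and $q=1$, give the identities
\begin{gather}
f_t=\ell\tilde\ell-(z-z_0)(z'-z_0),\label{e:f}\\
\begin{split}
(\br H-\br\be)(\br{\ba\bb H}-\br\bc)&-(x-\br{\ba H})(y-\br{\bb H})\\
&=(z-z_0+H^{-1}\tilde\ell)+(z'-z_0+H\ell).
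\end{split}\label{e:H}
\end{gather}

Let $p\in S_t$ with $\ell\tilde\ell\neq0$, and put $H=-\tilde\ell/(z-z_0)$. By \eqref{e:f} the right side of \eqref{e:H} vanishes. So the scalars $\sigma,\tau$ defined by \eqref{e:xy} satisfy \eqref{e:st} for any $k$ with $\e k^N=H$. They are realized by suitable $s_i,s_i^*$. Indeed, if $\sigma\neq0$, choose any $s_i$ with product $\e\sigma$ and put $s_i^*=\varphi_i/s_i$. The case $\tau\ne0$ is symmetric. If $\sigma=\tau=0$, take $s_j=s_j^*=0$ for some $j$ with $\varphi_j=0$. By Lemma \ref{lem:point} the resulting module lies over $(t,p)$, and so do its composition factors. Since $f_t$ is monic in $z$, the points with $\ell\tilde\ell\ne0$ are dense in $S_t$. Lemma \ref{lem:closed} now gives existence over all of $S_t$.

Conversely, on a cyclic bidiagonal module we have $z-z_0=-H^{-1}\tilde\ell$. Then $z'-z_0=-H\ell$ by \eqref{e:xy}, \eqref{e:st} and \eqref{e:H}, so $f_t(p)=0$ by \eqref{e:f}. The equation $f_t(p)=0$ depends only on the $W$-orbit of $t$, and it is preserved when $(a,b,c)$ and $(x,y,z)$ are permuted cyclically. By Theorem \ref{thm:quot} it therefore holds for every irreducible module with parameter $t$ on which neither of $\br{q^{\pm1}\mu}$ is an eigenvalue of $C'$.

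Any other irreducible module with parameter $t$ is a quotient of some $M^g$, where $g=\pi^{-1}\iota$ and $M$ belongs to a family $\mathcal P'$ of cyclic bidiagonal modules for another quadruple. As $M$ runs through $\mathcal P'$, the module $M^g$ lies over $(t,p_M)$, where $p_M$ is a regular function of $M$ by Lemma \ref{lem:regular}. The element $C'$ acts on $M^g$ as $B$ acts on $M$. Since $Y$ is not constant on $\mathcal P'$, neither of $\br{q^{\pm1}\mu}$ is an eigenvalue of $C'$ on a general $M^g$. By the previous paragraph $f_t(p_M)=0$ for general $M$, and hence for all $M$.
\end{proof}

For $\rho\in\Phi_t$ define
$$
p_\rho=(\br{\bt^{\lambda_1}},\br{\bt^{\lambda_2}},\br{\bt^{\lambda_3}}),\qquad\hbox{where $\lambda_j\in\Lambda_j$ and $(\lambda_j,\rho)=1$}.
$$
This construction is unchanged when $(t,\rho)$ is replaced with $(wt,w\rho)$. For $\rho=\rho^\circ$ we have $\be=\pm1$, and every choice of the $\lambda_j$ gives the point \eqref{e:pV}. So $p_\rho$ is well defined. The next lemma is well known over $\mathbb C$; compare \cite{Ob}.

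\begin{lem}\label{lem:sing}
The singular points of $S_t$ are the points $p_\rho$ with $\rho\in\Phi_t$. Moreover, $p_\rho=p_{\rho'}$ if and only if $\rho$ and $\rho'$ lie in the same component $\Psi$ of $\Phi_t$. We denote this common point by $p_\Psi$.
\end{lem}
\begin{proof}
The polynomial $f_t$ and its partial derivatives vanish at $p=(x,y,z)$ if and only if
$$
\alpha_\bt=yz+2x,\quad\beta_\bt=zx+2y,\quad\gamma_\bt=xy+2z,\quad\omega_\bt=x^2+y^2+z^2+2xyz .
$$
Write $p=(\br{u_1},\br{u_2},\br{u_3})$. By Lemma \ref{lem:inv}(i) these equations say that $w\bt=(u_1,u_2,u_3,1)$ for some $w\in W$. This proves the first claim, with $\rho=w^{-1}\rho^\circ$.

For the second claim we may assume that $\rho=\rho^\circ$ and $\bt=(\ba,\bb,\bc,1)$. Clearly $p_{-\rho}=p_\rho$. If $(\rho,\rho')=1$, then $\rho'=(\eta_1,\eta_2,\eta_3,1)$ with $\eta_j=\pm1$. The weights $(\eta_1,0,0,1)$, $(0,\eta_2,0,1)$, $(0,0,\eta_3,1)$ then serve for both roots, so $p_\rho=p_{\rho'}$. Thus $p_\rho$ is constant on components.

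Conversely, let $p_\rho=p_{\rho'}$ with $(\rho,\rho')=0$. By symmetry we may take $\rho'=(2,0,0,0)$. Comparing second coordinates gives $\br\bb=\br{\ba\bc}$. So one of the roots $(1,\pm1,1,1)$ lies in $\Phi_t$, and it is orthogonal to neither $\rho$ nor $\rho'$.
\end{proof}

\section{The Kac coordinates}\label{s:Kac}

For $\rho\in\Phi_t$ define $n(\rho)\in\{0,\dots,N-1\}$ by $t^\rho=q^{2n(\rho)}$. If $m=n(\rho)>0$, choose $w\in W$ with $w\rho=\rho^\circ$, write $wt=(a,b,c,q^m)$, and put
$$
V(t,\rho)=V_{m-1}(a,b,c).
$$
Another choice of $w$ only inverts some of $a,b,c$. By \S\ref{s:small} this affects neither irreducibility nor, in the irreducible case, the isomorphism class. By \eqref{e:pV} the module $V(t,\rho)$ lies over $(t,p_\rho)$.

\begin{lem}\label{lem:roots}
\begin{enumerate}
\item $V(t,\rho)$ is irreducible if and only if there is no $\rho'\in\Phi_t$ with $(\rho,\rho')=1$ and $0<n(\rho')<n(\rho)$.
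\item Every irreducible module of dimension less than $N$ with parameter $t$ is isomorphic to some $V(t,\rho)$.
\item Irreducible modules $V(t,\rho)$ and $V(t,\rho')$ are isomorphic if and only if $\rho'\in W_t\rho$.
\end{enumerate}
\end{lem}
\begin{proof}
The roots $\rho'$ with $(\rho^\circ,\rho')=1$ are the vectors $(\pm1,\pm1,\pm1,1)$, so (i) restates Lemma \ref{lem:Vn}. Part (ii) follows from Proposition \ref{prop:small} and Lemma \ref{lem:inv}(i). By Proposition \ref{prop:small}, the modules in (iii) are isomorphic if and only if there are $w,w'\in W$ with $w\rho=w'\rho'=\rho^\circ$ and $wt=w't$. This gives (iii).
\end{proof}

Fix a component $\Psi$ of $\Phi_t$. We use standard facts on affine root systems; see \cite[VI, \S2]{Bou} and \cite[Chapters 6 and 8]{Kac}.

\begin{lem}\label{lem:Kac}
Kac coordinates of $t$ on $\Psi$ exist for a suitable base of $\Psi$.
\end{lem}
\begin{proof}
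Choose a homomorphism $\nu:\Z\Psi\to\Z$ with $t^\rho=q^{2\nu(\rho)}$ for $\rho\in\Psi$. The affine Weyl group moves $\nu/N$ into the closed fundamental alcove. Hence, after adding to $\nu$ a homomorphism with values in $N\Z$, there is a base with $\nu(\rho_i)\geq0$ for $1\leq i\leq r$ and $\nu(-\rho_0)\leq N$. Take $n_i=\nu(\rho_i)$ for $i\geq1$ and $n_0=N+\nu(\rho_0)$.
\end{proof}

Fix a base and Kac coordinates. The set
$$
\hat\Psi=\{(\rho;l)\in\Psi\times\Z\mid t^\rho=q^{2l}\}\subseteq\Z\Psi\oplus\Z
$$
is the set of real roots of the affine root system of $\Psi$, with null root $(0;N)$ and simple roots $\hat\rho_i=(\rho_i;n_i)$. Thus the $\hat\rho_i$ are linearly independent, and each $(\rho;l)\in\hat\Psi$ is a sum $\sum_ic_i\hat\rho_i$ with integers $c_i$ that are all nonnegative or all nonpositive. Since $l=\sum_ic_in_i$, the $c_i$ are nonnegative if $l>0$. If $l=0$, then $c_i=0$ whenever $n_i>0$.

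\begin{prop}\label{prop:simple}
The modules $V(t,\rho_i)$ with $0<n_i<N$ are irreducible and pairwise nonisomorphic. Every irreducible module of dimension less than $N$ over $(t,p_\Psi)$ is isomorphic to one of them.
\end{prop}
\begin{proof}
Let $0<n_i<N$, so that $n(\rho_i)=n_i$. Suppose that $\rho'\in\Phi_t$ satisfies $(\rho_i,\rho')=1$ and $0<n(\rho')<n_i$. Then $\hat\rho_i$ is the sum of the positive roots $(\rho';n(\rho'))$ and $(\rho_i-\rho';n_i-n(\rho'))$, which is impossible. So $V(t,\rho_i)$ is irreducible by Lemma \ref{lem:roots}(i).

Suppose that $V(t,\rho_i)\cong V(t,\rho_j)$. Then $n_i=n_j$ and $\rho_j\in W_t\rho_i$. By Lemma \ref{lem:inv}(ii), $\rho_j-\rho_i$ is an integer combination of roots $\rho\in\Psi$ with $t^\rho=1$; the reflections from other components of $\Phi_t$ fix $\Psi$ pointwise. Hence $\hat\rho_j-\hat\rho_i$ is a combination of roots $(\rho;0)\in\hat\Psi$, and so of simple roots $\hat\rho_l$ with $n_l=0$. This forces $i=j$.

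By Lemmas \ref{lem:roots}(ii) and \ref{lem:sing}, an irreducible module of dimension $m<N$ over $(t,p_\Psi)$ has the form $V(t,\rho)$ with $\rho\in\Psi$ and $n(\rho)=m$. Write $(\rho;m)=\sum_ic_i\hat\rho_i$, and choose $\rho$ within $W_t\rho\cap\Psi$ so that $\sum_ic_i$ is minimal. Since $\sum_ic_i(\rho,\rho_i)=2$, there is an $i$ with $c_i>0$ and $(\rho,\rho_i)>0$. If $n_i=0$, the reflection in $\rho_i$ would lie in $W_t$ and would lower $\sum_ic_i$. Therefore $0<n_i\leq m$.

If $\rho=\rho_i$ we are done. Otherwise $(\rho,\rho_i)=1$, and Lemma \ref{lem:roots}(i) gives $n_i=m$. Then $t^{\rho-\rho_i}=1$. So the reflection in the root $\rho-\rho_i$ lies in $W_t$, and it sends $\rho$ to $\rho_i$. Lemma \ref{lem:roots}(iii) completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:model}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is Proposition \ref{prop:support}. Let $p\in S_t$. If $p$ is smooth, no irreducible module of dimension less than $N$ lies over $(t,p)$, by Lemmas \ref{lem:roots}(ii) and \ref{lem:sing}. So Proposition \ref{prop:unique} gives (i).

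Let $p=p_\Psi$. If some $n_i$ equals $N$, all other Kac coordinates vanish. By Proposition \ref{prop:simple} there is again no irreducible module of dimension less than $N$ over $(t,p)$, and Proposition \ref{prop:unique} gives (ii).

Suppose that all $n_i$ are less than $N$. Proposition \ref{prop:simple} lists the irreducible modules $L_i=V(t,\rho_i)$ of dimension less than $N$, and there is at least one. By its construction in \S\ref{s:small}, it is a proper quotient of a cyclic bidiagonal module $M$. By Lemma \ref{lem:regular}, $M$ is regular, so it lies over $(t,p)$. Since $M$ is reducible, Proposition \ref{prop:unique} shows that no irreducible module of dimension $N$ lies over $(t,p)$.
\end{proof}

Corollary \ref{cor:sum} follows from Theorem \ref{thm:main}, the equality $\sum_i\delta_in_i=N$ and the bound $r\leq4$.

\begin{proof}[Proof of Theorem \ref{thm:model}]
An irreducible module over $(t,p)$ is a quotient of a twist of a cyclic bidiagonal module, by Theorem \ref{thm:quot}. That twist is regular by Lemma \ref{lem:regular}, so it lies over $(t,p)$.

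Now let $M$ be any regular module over $(t,p)$. If an irreducible module of dimension $N$ lies over $(t,p)$, Proposition \ref{prop:unique} gives the result. So assume that $p=p_\Psi$ and that all $n_i$ are less than $N$. Put $L_i=0$ when $n_i=0$. We claim that for $0<j<N$ and $0\leq i\leq r$,
\begin{equation}\label{e:linear}
(q^j-q^{-j})\tr_{L_i}T_j(A)=\sum_{\lambda\in\Lambda_1}(\lambda,\rho_i)\,t^{j\lambda}.
\end{equation}
To check this we may apply an element of $W$ and assume that $\rho_i=\rho^\circ$ and $t=(a,b,c,q^{n_i})$. Then both sides equal $\br{a^j}(q^{jn_i}-q^{-jn_i})$, by Lemma \ref{lem:Vn}.

The right side of \eqref{e:linear} is linear in $\rho_i$, and $\sum_i\delta_i\rho_i=0$. So $T_j(A)$ has trace zero on the $N$-dimensional module $M'=\bigoplus_iL_i^{\oplus\delta_i}$. By \eqref{e:prod} its trace on $M$ has the form $\sum_{l=0}^{N-1}\br{u^jq^{2jl}}$, which is also zero. The same holds for $B$ and $C$, with $\Lambda_2$ and $\Lambda_3$ in place of $\Lambda_1$. Since $1,T_1,\dots,T_{N-1}$ span the polynomials of degree less than $N$, Lemma \ref{lem:trace} applies to $M$ and $M'$.

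Thus, for $n_i>0$, the multiplicity $m_i$ of $L_i$ in $M$ equals $\delta_i$ in $\F$. No root of \eqref{e:prod} has multiplicity greater than two, so $m_i\leq2$. Hence $m_i=1$ whenever $\delta_i=1$, in every characteristic. At most one index has $\delta_i=2$, and its multiplicity is then forced by $\sum_im_in_i=N=\sum_i\delta_in_i$.
\end{proof}

\end{document}
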